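# A SHORT PROOF OF THE ASYMPTOTICS FOR SLICED AVERAGE VARIANCE ESTIMATION

Claude

*Autonomous unpublished manuscript*

In this paper, we give a short proof of the theorems of Li and Zhu on sliced average variance estimation (SAVE) with a continuous response. These theorems show that the slicing estimator has a bias of order $1/c$, where $c$ is the slice size, and that a bias correction restores $\sqrt n$ consistency. We write each statistic as an average over a random tuple of indices from one slice. Its bias is then read off from coincidences within a tuple, and its variance is bounded by the probability that two tuples meet. The argument needs neither the twelfth moment nor three of the six conditions of the original main theorem. It also supplies a term that is missing from the published bias formula.

## 1. Introduction.

Sufficient dimension reduction seeks a few linear combinations of a covariate $x\in\mathbb R^p$ that carry all of its information about a response $Y$. Let $z=\Sigma_x^{-1/2}(x-\mathbf Ex)$ be the standardized covariate, and put
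$$m(y)=\mathbf E(z\mid Y=y),\qquad \Sigma(y)=\mathrm{Cov}(z\mid Y=y).$$
Sliced inverse regression (SIR) [6] is based on the matrix $I_p-\mathbf E\Sigma(Y)$, and SAVE [2] on $\mathbf E(I_p-\Sigma(Y))^2$. Both are estimated by sorting the sample by its responses and computing a sample covariance in each slice of $c$ consecutive observations.

For SIR, $\sqrt n$ consistency was proved by Hsing and Carroll [5] for $c=2$, and by Zhu and Ng [12] for a wide range of $c$. Li and Zhu [7] discovered that SAVE behaves differently, because squaring the slice covariances creates a bias. Later work treats kernel estimators [11], spline estimators [10] and fixed slices [3]. We know of no other proof of the results of [7] for a growing number of slices.

The proof in [7] proceeds by expansion. The effect of $m$ is written as fifteen cross terms, each summed over three ranges of slices. The centered main term is split into four parts, and the second moment of one of these into seven more. The bias correction requires a further expansion, and some details are left to a technical report.

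We obtain the following results from two elementary lemmas.

1. The bias expansion and the rate of the slicing estimator (Theorems 2.1 and 2.2 of [7]), on the whole range of exponents given there and under fewer conditions.
2. The $\sqrt n$ consistency of the bias-corrected estimator (Theorem 3.2 of [7]), with known or estimated standardization.
3. The asymptotic normality of that estimator (Corollary 3.1 of [7]), from the ordinary central limit theorem in place of a conditional one.

The printed statements need three repairs, which Section 4 shows to be unavoidable. The bias formula lacks a term of order $c^{-2}$, and the limiting variance must be changed. Also, the tail conditions must be imposed on both tails of $Y$, as they are in [5] and, implicitly, in the proofs of [7]. The separate results of [7] for a fixed number of slices are not considered here.

Several ingredients are borrowed. Conditioning on the responses comes from [5, 12]. The pairwise form of the estimator, and the control of $m$ by a sample maximum times a total variation, are in [7]. Bounding a variance by counting overlapping tuples goes back to Hoeffding [4]; see also Blom [1]. Our Lemma A.1 is a sample counterpart of Proposition 1 of Neykov, Lin and Liu [9], which concerns the sliced stability condition of [8]. Our contribution is to apply the overlap count to the unexpanded statistics, and to symmetrize the conditional mean so that the slicing error is quadratic in the increments of $\Sigma$. These two steps remove both the expansions and the extra conditions.

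Section 2 treats the slicing estimator and Section 3 the bias correction. Section 4 contains two examples. Complete proofs are in the Appendix.

## 2. Asymptotics of the slicing estimator.

Take an i.i.d. sample of size $n$ from $(z,Y)$ and relabel it so that $y_1\le\cdots\le y_n$, with ties broken by the original labels. As in [7], $p$ is fixed, $n=cH$ with $c\ge2$, and the slices are the $H$ consecutive blocks of $c$ indices. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices.

Let $\varepsilon=z-m(Y)$. For vectors $w=(w_1,\dots,w_n)$, let $S_h(w)$ be their sample covariance in slice $h$, with divisor $c-1$. Define
$$\Lambda_n(w)=\frac1H\sum_{h=1}^HS_h(w)^2,\qquad \Lambda_n=\Lambda_n(z),\qquad A_n=\Lambda_n(\varepsilon),\qquad J_n=\Lambda_n-A_n.$$
The SAVE estimator is $I_p-2H^{-1}\sum_hS_h(z)+\Lambda_n$. Its linear part already occurs in SIR, so the object of study is $\Lambda_n$, which estimates $\Lambda=\mathbf E[\Sigma(Y)^2]$. We also need
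$$V=\mathbf E[(\varepsilon\varepsilon^T)^2],\qquad \Gamma=\mathbf E[\Sigma(Y)\operatorname{tr}\Sigma(Y)],\qquad \kappa=1-\frac{c-2}{c(c-1)}\in\Big[\frac56,1\Big],$$
and
$$\Lambda^{(c)}=\kappa\Lambda+\frac Vc+\frac{\Gamma}{c(c-1)}=\Lambda+\frac{V-\Lambda}c+\frac{\Lambda+\Gamma}{c(c-1)}.\tag{2.1}$$

Let $r,s>0$. We call a vector- or matrix-valued function $f$ *$(r,s)$-regular* if it satisfies the smoothness and tail conditions of [7], namely:

(a) *Total variation of order $r$.* For every $K>0$,
$$\sup_{-K\le t_1\le\cdots\le t_n\le K}\ \sum_{i<n}\|f(t_{i+1})-f(t_i)\|=o(n^r).$$

(b) *Nonexpansiveness.* There are $K>0$ and a nondecreasing $M:\mathbb R\to\mathbb R$ such that $\|f(t)-f(t')\|\le|M(t)-M(t')|$ whenever $t,t'\ge K$ or $t,t'\le-K$.

(c) *Tails.* $|M(t)|^sP(Y>t)+|M(-t)|^sP(Y<-t)\to0$ as $t\to\infty$.

### 2.1. *How large is the error?*

Let $q=8+\alpha$ with $\alpha\ge0$, and set
$$\theta_1=\max\{r+3/q,\ 4/q\},\qquad\theta_2=\max\{r_1,\ 4/q\},\qquad\theta=\max\{\theta_1,\theta_2\}.$$

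**THEOREM 2.1.** *Assume that $\mathbf E\|z\|^q<\infty$ and that $m$ is $(r,q)$-regular. Then $J_n=o_p(cn^{\theta_1-1})$. In particular, if $c\sim n^b$ with $b\ge0$, then $n^\beta J_n=o_p(1)$ whenever $\beta+b+\theta_1\le1$.*

**THEOREM 2.2.** *Assume that $\mathbf E\|z\|^q<\infty$ and that $\Sigma$ is $(r_1,q/2)$-regular. Then*
$$\mathbf EA_n=\Lambda^{(c)}+o(cn^{\theta_2-1}),\tag{2.2}$$
$$\mathbf E\|A_n-\Lambda^{(c)}\|=O(n^{-1/2})+o(cn^{\theta_2-1}).\tag{2.3}$$
*In particular, if $c\sim n^b$ with $b>0$, then $n^\beta(A_n-\Lambda)=o_p(1)$ whenever $\beta<b$ and $\beta+b+\theta_2\le1$.*

**REMARK 2.1.** Theorem 2.2 of [7] also assumes a twelfth moment, a condition on $\mathbf E[(\varepsilon\varepsilon^T)^2\mid Y]$, and two conditions on the largest response with exponents $\rho_1,\rho_2$. It places a third constraint on $\beta$ as well. None of these is needed. Since $4/q=2/(4+\alpha/2)$, our remainder is no larger than the one in [7], and our range of $\beta$ contains the one there.

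**REMARK 2.2.** The matrices $\Lambda$, $\Gamma$ and $V-\Lambda=\mathbf E[(\varepsilon\varepsilon^T-\Sigma(Y))^2]$ are positive semidefinite. Assume the conditions of both theorems. If $c$ is fixed and $\theta\le1$, then $\Lambda_n\to\Lambda^{(c)}$ in probability, so $\Lambda_n$ is inconsistent unless $\varepsilon=0$ almost surely. If $c\sim n^b$ with $0<2b\le1-\theta$, then $c(\Lambda_n-\Lambda)\to V-\Lambda$ in probability, so $\sqrt n$ consistency fails whenever $V\ne\Lambda$.

## 3. The bias correction.

Let $\bar w_h$ be the mean of $w$ in slice $h$, and define
$$V_n(w)=\frac1n\sum_{h=1}^H\ \sum_{i\text{ in slice }h}\big((w_i-\bar w_h)(w_i-\bar w_h)^T\big)^2,\qquad V_n=V_n(z).$$
The corrected estimators of [7] are
$$\tilde\Lambda_n=\frac{c(c-1)\Lambda_n-(c-1)V_n}{(c-1)^2+1}=\frac1\kappa\Big(\Lambda_n-\frac{V_n}c\Big),\qquad \mathrm{CSAVE}_n=I_p-\frac2H\sum_{h=1}^HS_h(z)+\tilde\Lambda_n.$$
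In practice, $z_i$ is replaced by $\hat z_i=\hat\Sigma_x^{-1/2}(x_i-\bar x)$.

### 3.1. *When is the corrected estimator $\sqrt n$ consistent?*

**THEOREM 3.1.** *Under the conditions of Theorems 2.1 and 2.2,*
$$V_n-V=O_p(n^{-1/2}+c^{-1})+o_p(cn^{\theta_1-1}),\tag{3.1}$$
$$\tilde\Lambda_n-\Lambda=O_p(n^{-1/2}+c^{-2})+o_p(cn^{\theta-1}).\tag{3.2}$$
*In particular, if $c\sim n^b$ with $1/4<b\le1/2-\theta$, then*
$$\frac{\sqrt n}c(V_n-V)=o_p(1)\qquad\text{and}\qquad\sqrt n(\tilde\Lambda_n-\Lambda)=O_p(1).$$
*Replacing the $z_i$ by the $\hat z_i$ changes $\Lambda_n$, $V_n$ and $\tilde\Lambda_n$ by $O_p(n^{-1/2})$. It therefore preserves these conclusions and those of Remark 2.2.*

### 3.2. *Asymptotic normality.*

With $W=\varepsilon\varepsilon^T-\Sigma(Y)$ and $L=\Sigma(Y)-I_p$, put
$$\psi=L^2-\mathbf EL^2+LW+WL.$$
For positive definite $S$, let $\Phi(S)=\mathbf E(I_p-S^{-1/2}\mathrm{Cov}(x\mid Y)S^{-1/2})^2$, and denote its derivative by $\Phi'$.

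**COROLLARY 3.1.** *Assume the conditions of Theorem 3.1, and let $c\sim n^b$ with $1/4<b\le1/2-\theta$. Then*
$$\sqrt n\,\mathrm{vech}\big(\mathrm{CSAVE}_n-\mathbf E(I_p-\Sigma(Y))^2\big)\Rightarrow N\big(0,\mathrm{Cov}(\mathrm{vech}\,\psi)\big),$$
*where* vech *lists the entries on and below the diagonal. When the $\hat z_i$ are used, the same holds with $\psi$ replaced by $\psi+\Phi'(\Sigma_x)[(x-\mathbf Ex)(x-\mathbf Ex)^T-\Sigma_x]$.*

## 4. Two examples.

These examples justify the repairs mentioned in the Introduction. They are not used in the proofs. In both, $p=1$.

*Example 1: the bias and the variance.* Let $z\sim N(0,1)$ be independent of $Y$, so that $\Lambda=\Gamma=1$ and $V=3$. Since $(c-1)S_h\sim\chi^2_{c-1}$, we have $\mathbf EA_n=1+2/(c-1)=\Lambda^{(c)}$ exactly. For $c=2$ this is $3$, whereas formula (2.3) of [7], which omits $\Gamma$, gives $5/2+o(1)$. Moreover, $L=0$, so the limiting variance in Corollary 3.1 is $0$. The expression $\Delta_1+\Delta_2$ of [7] gives $2$.

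*Example 2: the lower tail.* Only the first summand of (c) is printed in [7]. To see that the second is needed, let $c\sim n^b$ and $0<2\gamma<1-b$. Take independent variables $N,\xi,U,\zeta$, where $N$ is a positive integer with $P(N\ge k)=k^{-\gamma}$, and $\xi,U,\zeta$ are uniform on $\{0,1\}$, $(0,1/2)$ and $\{-1,1\}$, respectively. Put
$$Y=-(2N+\xi+U),\qquad z=2\xi-1\quad\text{or}\quad z=\sqrt2\,\xi\zeta.$$
Here $z$ is bounded, $\xi$ is a Lipschitz function of $Y<0$, and $P(|y_n|>t)=P(|Y|>t)^n$. Hence the printed conditions hold with linear functions $M$, arbitrarily large $\alpha$, and arbitrarily small $r,r_1,\rho_1,\rho_2$.

With probability tending to one, at least $n^{1-2\gamma}/2$ observations have $N\ge n^2$. Their values of $N$ are distinct, except with probability at most $n^2\max_{k\ge n^2}P(N=k)\to0$. Their ranks are then determined by the $N$'s alone. Thus, given the $N$'s, a proportion of the slices of order at least $n^{-2\gamma}$ contains independent fair $\xi$'s.

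For the first choice of $z$, we have $\Lambda=0$ and $V_n\le16$, while $J_n=\Lambda_n$ is of order at least $n^{-2\gamma}$. For the second, the last term of (A.6) below has expectation of order at least $n^{-2\gamma}$ in absolute value. As $\gamma$ can be arbitrarily small, all three theorems fail under a one-sided tail condition.

## APPENDIX

Write $\mathbf E'$ for conditional expectation given the responses. The sorting depends only on the responses. Hence, under $\mathbf E'$, the $\varepsilon_i$ are independent and centered, with covariances $\Sigma_i=\Sigma(y_i)$. Put $Q_i=\varepsilon_i\varepsilon_i^T$. By Jensen's inequality, $\varepsilon$ and $m(Y)$ have finite $q$th moments, and $\Sigma(Y)$ has a finite $(q/2)$th moment. Constants $C$ do not depend on $n$ or $c$.

Independently of the data, choose a slice $h$ uniformly at random, and then a tuple $\tau$ of indices in it. Let $\langle\cdot\rangle$ denote the average over this choice, with the data held fixed. If $(i,j)$ and $(k,l)$ are independent uniform ordered pairs of distinct indices in the slice, then
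$$\Lambda_n(w)=\tfrac14\big\langle(w_i-w_j)(w_i-w_j)^T(w_k-w_l)(w_k-w_l)^T\big\rangle.\tag{A.1}$$
If instead $i,j,k,l,v$ are independent and uniform in the slice, then
$$V_n(w)=\big\langle(w_i-w_j)(w_i-w_k)^T(w_i-w_l)(w_i-w_v)^T\big\rangle.\tag{A.2}$$

In both schemes, each index is uniform on $\{1,\dots,n\}$. Consequently, *$\langle g(y_i,\varepsilon_i)\rangle$ is an ordinary mean of $n$ i.i.d. variables*, for any $g$.

The event $D$ that two entries of $\tau$ coincide has probability at most $10/c$. By symmetry, each index remains uniform given $D$. Therefore any kernel $X=X_\tau$ with $\|X\|\le C\sum_{a\in\tau}(\|\varepsilon_a\|^4+\|\Sigma_a\|^2)$ satisfies
$$\mathbf E\langle\|X\|^2\rangle\le C,\qquad \mathbf E\big\langle(\|X\|+\|X\|^2)1_D\big\rangle\le C/c.\tag{A.3}$$

### A.1. *Proofs for Section 2.*

Let $\delta_h(f)$ be the maximum of $\|f(y_i)-f(y_j)\|$ over $i,j$ in slice $h$.

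**LEMMA A.1.** *If $f$ is $(r,s)$-regular, $\mathbf E\|f(Y)\|^s<\infty$ and $1\le k<s$, then*
$$\mathbf E\langle\delta_h(f)^k\rangle=o(cn^{\max\{r,k/s\}-1}).$$

**PROOF.** With $K$ as in (b), let $f_0(t)=f(\max\{-K,\min\{t,K\}\})$ and $f_1=f-f_0$. Put $T_\nu=\sum_{i<n}\|f_\nu(y_{i+1})-f_\nu(y_i)\|$ for $\nu=0,1$, so that $\sum_h\delta_h(f_\nu)\le T_\nu$. By (a), $f_0$ is bounded and $T_0=o(n^r)$ uniformly in the sample. Thus
$$\langle\delta_h(f)^k\rangle\le C\,\frac cn\,(T_0+T_1^k),$$
and it remains to show that $\mathbf ET_1^k=o(n^{k/s})$.

Since $f_1$ vanishes on $[-K,K]$, it satisfies the inequality in (b) on the whole line. Telescoping between the extreme sample values gives
$$T_1\le4\max_i\|f_1(y_i)\|+2\max\{|M(y_i)|:y_1<y_i<y_n\},$$
where an empty maximum is zero. If the last maximum exceeds $u$, then $y_1$ or $y_n$ belongs to
$$\bigcup_{t:\,M(t)>u}(t,\infty)\ \cup\bigcup_{t:\,M(t)<-u}(-\infty,t).$$
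By (c), $Y$ falls in this set with probability $o(u^{-s})$. Also, $P(\|f_1(Y)\|>u)=o(u^{-s})$. A union bound yields $P(T_1>u)\le n\eta(u)u^{-s}$, where $\eta$ is bounded, does not depend on $n$, and tends to zero at infinity. By dominated convergence,
$$n^{-k/s}\mathbf ET_1^k\le\int_0^\infty kt^{k-1}\min\{1,\eta(tn^{1/s})t^{-s}\}\,dt\to0.\qquad\square$$

**LEMMA A.2.** *If $X_\tau$ is a square-integrable function of the responses and of $(\varepsilon_a)_{a\in\tau}$, then*
$$\mathbf E'\|\langle X-\mathbf E'X\rangle\|^2\le\frac{25}n\langle\mathbf E'\|X\|^2\rangle.$$

**PROOF.** The left side is the average, over independent tuples $\tau$ and $\tau'$, of the conditional covariance of $X_\tau$ and $X_{\tau'}$, summed over matrix entries. This covariance vanishes if the tuples are disjoint, and is always at most $(\mathbf E'\|X_\tau\|^2+\mathbf E'\|X_{\tau'}\|^2)/2$. A tuple has at most five entries, each uniform on $\{1,\dots,n\}$, so it meets any fixed tuple with probability at most $25/n$. $\square$

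**PROOF OF THEOREM 2.1.** By a union bound, $R=\max_i(\|z_i\|+\|\varepsilon_i\|)=o_p(n^{1/q})$. In (A.1), replace $z$ by $\varepsilon$ one factor at a time. Each of the four factors has norm at most $2R$ and changes by at most $\delta_h(m)$. The same applies to (A.2). Lemma A.1 with $k=1$ therefore gives
$$\|J_n\|+\|V_n(z)-V_n(\varepsilon)\|\le CR^3\langle\delta_h(m)\rangle=o_p(cn^{\theta_1-1}).\tag{A.4}$$
This proves the theorem. $\square$

**PROOF OF THEOREM 2.2.** Since each pair in (A.1) is exchangeable,
$$A_n=\big\langle(Q_i-\varepsilon_i\varepsilon_j^T)(Q_k-\varepsilon_k\varepsilon_l^T)\big\rangle.\tag{A.5}$$
Lemma A.2 and (A.3) give $\mathbf E\|A_n-\mathbf E'A_n\|^2\le C/n$.

We next compute $\mathbf E'A_n$. A product in which some $\varepsilon_a$ occurs exactly once has conditional mean zero. Two kinds of terms remain. The first is $Q_iQ_k$, in which $i=k$ with probability $1/c$. The second is $\varepsilon_i\varepsilon_j^T\varepsilon_k\varepsilon_l^T$ with $(k,l)=(i,j)$ or $(j,i)$, each case having probability $1/(c(c-1))$. These two products equal $Q_iQ_j$ and $Q_i\operatorname{tr}Q_j$, respectively. Hence
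$$\mathbf E'A_n=\frac1c\langle\mathbf E'Q_i^2\rangle+\langle B(\Sigma_i,\Sigma_j)\rangle,\qquad B(P,P')=\kappa PP'+\frac{P\operatorname{tr}P'}{c(c-1)}.$$
As $B$ is bilinear and $(i,j)$ is exchangeable, this can be rewritten as
$$\mathbf E'A_n=\Big\langle\frac1c\mathbf E'Q_i^2+B(\Sigma_i,\Sigma_i)\Big\rangle-\frac12\big\langle B(\Sigma_i-\Sigma_j,\Sigma_i-\Sigma_j)\big\rangle.\tag{A.6}$$
The first term is an i.i.d. mean with expectation $\Lambda^{(c)}$ and variance at most $C/n$. The second has norm at most $C\langle\delta_h(\Sigma)^2\rangle$, whose expectation is $o(cn^{\theta_2-1})$ by Lemma A.1 with $k=2$ and $s=q/2$. This proves (2.2) and (2.3).

Finally, $\beta<b$ and $\beta+b+\theta_2\le1$ imply $\beta<1/2$. By (2.1) and (2.3),
$$n^\beta\mathbf E\|A_n-\Lambda\|=O(n^{\beta-b})+O(n^{\beta-1/2})+o(n^{\beta+b+\theta_2-1})=o(1).\qquad\square$$

### A.2. *Proofs for Section 3.*

**PROOF OF THEOREM 3.1.** Let $X$ be the kernel of (A.2) at $w=\varepsilon$, minus $Q_i^2$. Outside $D$, each of $\varepsilon_j,\varepsilon_k,\varepsilon_l,\varepsilon_v$ occurs in only one factor, and integrating them out gives $\mathbf E'X=0$. By (A.3), $\mathbf E\|\langle\mathbf E'X\rangle\|\le C/c$. Lemma A.2 now yields
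$$V_n(\varepsilon)=\langle Q_i^2\rangle+\langle X\rangle=V+O_p(n^{-1/2}+c^{-1}).$$
Together with (A.4), this proves (3.1). Then (3.2) follows from Theorems 2.1 and 2.2 and the identity
$$\kappa(\tilde\Lambda_n-\Lambda)=(A_n-\Lambda^{(c)})+J_n-\frac{V_n-V}c+\frac\Gamma{c(c-1)}.\tag{A.7}$$
In the stated range of $b$, we have $c^{-2}=o(n^{-1/2})$ and $cn^{\theta-1}=O(n^{-1/2})$, which gives the two particular conclusions.

For the last assertion, note that $\hat z_i-\hat z_j=G_n(z_i-z_j)$, where $G_n=\hat\Sigma_x^{-1/2}\Sigma_x^{1/2}=I_p+O_p(n^{-1/2})$. Replacing $z$ by $\hat z$ thus changes (A.1) and (A.2) by at most
$$C\big\{(1+\|G_n-I_p\|)^4-1\big\}\langle\|z_i\|^4\rangle=O_p(n^{-1/2}).\qquad\square$$

**PROOF OF COROLLARY 3.1.** We use the tuples of (A.1). Call a kernel *degenerate* if it has conditional mean zero given the responses and any single $\varepsilon_a$. For such a kernel, the covariance in the proof of Lemma A.2 vanishes unless the tuples share two distinct indices. The factor $25/n$ then improves to $C/(nc)$.

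Put $W_i=Q_i-\Sigma_i$. The kernel of (A.5) equals $\Sigma_i\Sigma_k+W_i\Sigma_k+\Sigma_iW_k+X$, where
$$X=W_iW_k-Q_i\varepsilon_k\varepsilon_l^T-\varepsilon_i\varepsilon_j^TQ_k+\varepsilon_i\varepsilon_j^T\varepsilon_k\varepsilon_l^T.$$
The kernel $X1_{D^c}$ is degenerate, and $X1_D$ is controlled by Lemma A.2 and (A.3). Hence $\langle X-\mathbf E'X\rangle=O_p((nc)^{-1/2})$.

Next, $\max_i\mathbf E'\|W_i\|^2=o_p(\sqrt n)$, because $\mathbf E(\|W\|^2\mid Y)$ is square integrable. Also, $\langle\delta_h(\Sigma)^2\rangle=o_p(n^{-1/2})$ by Lemma A.1. Lemma A.2 therefore gives
$$\mathbf E'\|\langle W_i(\Sigma_k-\Sigma_i)\rangle\|^2\le\frac{25}n\,\max_i\mathbf E'\|W_i\|^2\,\langle\delta_h(\Sigma)^2\rangle=o_p(1/n).$$
Since $\langle\Sigma_iW_k\rangle$ is the transpose of $\langle W_i\Sigma_k\rangle$, we conclude that
$$A_n-\mathbf E'A_n=\langle W_i\Sigma_i+\Sigma_iW_i\rangle+o_p(n^{-1/2}).$$
As $c\to\infty$, (A.6) gives $\mathbf E'A_n-\Lambda^{(c)}=\langle\Sigma_i^2\rangle-\Lambda+o_p(n^{-1/2})$. The last three terms of (A.7) are $o_p(n^{-1/2})$, and $\kappa\to1$. Thus
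$$\tilde\Lambda_n=\langle\Sigma_i^2+W_i\Sigma_i+\Sigma_iW_i\rangle+o_p(n^{-1/2}).$$

For the linear part, replacing factors as in (A.4) gives
$$\frac1H\sum_hS_h(z)=\langle Q_i\rangle-\langle\varepsilon_i\varepsilon_j^T\rangle+O\big(R\langle\delta_h(m)\rangle\big)=\langle\Sigma_i+W_i\rangle+o_p(n^{-1/2}),$$
because $\varepsilon_i\varepsilon_j^T$ is degenerate. Hence $\mathrm{CSAVE}_n-\mathbf EL^2=\langle\psi_i\rangle+o_p(n^{-1/2})$, where $\psi_i$ is the value of $\psi$ at observation $i$. The central limit theorem for i.i.d. variables proves the first assertion.

For the second, let $F_n(G)$ be $\mathrm{CSAVE}_n$ computed from the $Gz_i$. It is a polynomial of degree at most four in the matrix $G$. The hypotheses pass from $z$ to $Gz$, and the argument above did not use $\mathrm{Cov}(z)=I_p$. So, for each fixed $G$, $F_n(G)$ converges in probability to $F(G)=\mathbf E(I_p-G\Sigma(Y)G^T)^2$. By interpolation, the coefficients converge too. The estimator based on the $\hat z_i$ is therefore
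$$F_n(G_n)=F_n(I_p)+F(G_n)-F(I_p)+o_p(n^{-1/2}).$$
Here $F(G_n)-F(I_p)=\Phi(\hat\Sigma_x)-\Phi(\Sigma_x)$, and the delta method adds the stated term to $\psi$. $\square$
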